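\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\title{Optimal size-preserving gap amplification\\ for quantum Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
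Gap amplification raises the promise gap of a local Hamiltonian, and is the first step in Dinur's route to the PCP theorem. Bergamaschi, Metger, Vidick and Zhang showed that multiplying the locality by $t$ can multiply a small ground energy by $\Omega(\sqrt{t/\log t})$, using $t$ copies of the system and $2^{O(t)}$ times as many terms. We obtain a factor $\Omega(t)$ with no new qubits and no new terms, and with no assumption on how the terms commute. The amplified Hamiltonian $H'$ satisfies the operator inequality $tH/(5+tH)\preceq H'\preceq tH$. Both the factor and the number of terms are optimal, up to constants, among single-copy schemes that group the terms obliviously, although fewer terms suffice in the commuting case. The same method handles arbitrary energy thresholds, gives a tensor product amplification with $O(t^2)$ times as many terms, and gives a factor $\Omega(t^2)$ if only the operator norm of the output has to be bounded. The main tool is a second moment method with an operator-valued test function.
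\end{abstract}

\section{Introduction}

Dinur's proof \cite{Din07} of the PCP theorem \cite{ALMSS98} repeatedly enlarges the promise gap of a constraint satisfaction problem while keeping its size under control. The quantum PCP conjecture \cite{AAV13} asks for the same conclusion for local Hamiltonians, so it is natural to ask how cheaply a quantum promise gap can be enlarged. Four resources are at stake: the locality, the number of qubits, the number of terms, and the structure required of the input.

Bergamaschi, Metger, Vidick and Zhang \cite{BMVZ26} studied this question for a $k$-local Hamiltonian $H$ on $n$ qubits whose $m$ terms are projections arranged in a few commuting layers. They subsample the terms of $I-(I-H)^{\otimes t}$ along expander walks. The result is $kt$-local, acts on $tn$ qubits and has $2^{O(t)}m$ terms. Writing $\lambda=\lmin(H)$, they prove \cite[Theorem 1.2]{BMVZ26} that its ground energy lies between
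\[
\min\Big\{\Omega\Big(\frac{\log t}{t}\Big),\ \Omega\Big(\sqrt{\frac{t}{\log t}}\;\lambda\Big)\Big\}\qquad\text{and}\qquad t\lambda .
\]
We close the gap between these bounds, and we show that locality is the only one of the four resources that has to be spent.

\begin{theorem}[Gap amplification]\label{thm:main}
Let $H=\E_{u\in[m]}h_u$ act on $n$ qubits, where each $0\preceq h_u\preceq I$ is $k$-local. For every integer $t\ge1$, the Ramanujan amplification $H^{[t]}$ (Definition~\ref{def:amp}) satisfies:
\begin{enumerate}
\item $H^{[t]}$ acts on the same $n$ qubits. It is an average of $m$ terms, each $kt$-local and between $0$ and $I$. The old terms that make up each new term are found in deterministic time $\poly(m,t)$.
\item \textbf{Completeness.} $H^{[t]}\preceq tH$.
\item \textbf{Soundness.} $H^{[t]}\succeq \dfrac{tH}{5+tH}$.
\end{enumerate}
In particular, $t\lambda/(5+t\lambda)\le\lmin(H^{[t]})\le t\lambda$, where $\lambda=\lmin(H)$.
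\end{theorem}

Since these are operator inequalities, the kernel is preserved and the same bounds relate the $i$-th eigenvalues of $H$ and $H^{[t]}$ for every $i$. The parameter $t$ may be polynomially large, so no iteration is needed to reach a constant gap.

Call a scheme \emph{oblivious} if it works on one copy of the system and decides in advance which old terms enter each new term. Theorem~\ref{thm:main} is optimal among such schemes, and part of the reason is specifically quantum.

\begin{theorem}[Optimality; informal version of Section~\ref{sec:opt}]\label{thm:opt}
Suppose each of $M$ new terms is built from $t$ old terms, where $t\ll m\le Mt$. The best amplification factor of an oblivious scheme is $\Theta(t\cdot\min\{1,M/m\})$. If the input is promised to consist of commuting projections, a factor $t/2$ is already possible with $M=O(m\log t/t)$.
\end{theorem}

The terms in \cite{BMVZ26} have a tensor product form, which makes them especially easy to measure. We can keep this form, with a polynomial rather than exponential overhead and almost no loss in the amplification factor.

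\begin{theorem}[Tensor product amplification]\label{thm:tensor}
For all $m,t\ge1$ and $\eta\in(0,1]$, one can construct in deterministic time $\poly(m,t,1/\eta)$ a multiset $\cF$ of at most $100\,mt^2/\eta^2$ functions $f:[t]\to[m]$ with the following property. For every $H$ as in Theorem~\ref{thm:main}, with $\lambda=\lmin(H)$,
\[
H^{\cF}=\E_{f\in\cF}\Big(I-\bigotimes_{j\in[t]}(I-h_{f(j)})\Big)
\qquad\text{satisfies}\qquad
\frac{t\lambda}{1+\eta+t\lambda}\le\lmin(H^{\cF})\le t\lambda .
\]
\end{theorem}

\subsection{Related work}

\paragraph{Quantum gap amplification.}
Aharonov, Arad, Landau and Vazirani \cite{AALV09} gave the first quantum amplification procedure, using the detectability lemma. It has $2^{O(t)}m$ terms, and its constants depend on the locality and layer structure of the input. The closest work to ours is \cite{BMVZ26}, which removed the dependence on locality. From it we take the plan of studying the first two moments of a violation count. Its appendix, due to Anshu and based on \cite{AAV16}, gives a Hamiltonian with constantly many terms, which are however global.

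Bafna, Nguyen and Zhang \cite{BNZ26} recently gave an amplification that preserves locality and enlarges the qudit dimension instead. Their soundness guarantee is combinatorial: it counts violated terms rather than energy. That result is incomparable with ours. All our procedures increase locality, and none of them proves the quantum PCP conjecture.

\paragraph{Operator amplification.}
Jeronimo, Mittal, Roy and Wigderson \cite[Theorem 3.8]{JMRW22} show that products of operators along expander walks decay exponentially in norm; see also the derandomised squaring of \cite{RV05}. These works do not discuss Hamiltonians, but we regard amplification by a factor $\Omega(t)$ with $2^{O(t)}m$ terms as implicit in \cite{JMRW22}. Theorem~\ref{thm:main} goes beyond this in having no growth in size, which Theorem~\ref{thm:opt} shows to be the limit.

\paragraph{Classical samplers.}
Checking all neighbours of a random vertex of an expander is the classical method of Karp, Pippenger and Sipser \cite{KPS85}. Its analysis by a variance bound goes back to Tanner \cite{Tan84} and Goldreich and Wigderson \cite{GW97}. Theorem~\ref{thm:tensor} also uses the two-point sampling of Chor and Goldreich \cite{CG89}. The sampling patterns in this paper are therefore classical. Our contribution is to prove dimension-free guarantees for them when the constraints do not commute, and to show that some other classical patterns then fail.

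\subsection{Discussion and applications}

\paragraph{Arbitrary thresholds.}
Theorem~\ref{thm:main}, like the theorem of \cite{BMVZ26}, separates energies $a<b$ only when $a$ is much smaller than $b$. A different choice of terms removes this restriction.

\begin{theorem}[Two-sided amplification]\label{thm:twosided}
Let $H$ be as in Theorem~\ref{thm:main}, and let $0\le a<b\le1$, $\delta\in(0,1)$ and $t\ge 72b/(\delta(b-a)^2)$. There is a Hamiltonian $H'$ satisfying item 1 of Theorem~\ref{thm:main} such that
\[
\lmin(H)\le a\ \Longrightarrow\ \lmin(H')\le\delta,
\qquad
\lmin(H)\ge b\ \Longrightarrow\ \lmin(H')\ge1-\delta .
\]
\end{theorem}

Buhrman, Helsen and Weggemans \cite{BHW25} asked whether the error of a quantum PCP can be reduced without lengthening the proof when completeness is not nearly perfect. Theorem~\ref{thm:twosided} shows that it can, for non-adaptive verifiers that choose their queries with $O(\log n)$ classical coins (Corollary~\ref{cor:pcp}). Our query cost is linear in $1/\delta$, so we do not obtain exponentially small error.

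\paragraph{Beyond linear amplification.}
The local Hamiltonian problem is sometimes normalised only by $0\preceq H\preceq I$, with Hermitian terms of either sign. This is the definition in \cite[Section 2.1]{BMVZ26}. Under this weaker requirement the gain is quadratic.

\begin{theorem}[Quadratic amplification]\label{thm:quad}
Let $H$ be as in Theorem~\ref{thm:main} and let $d\ge2$ be an integer. There is an explicit Hamiltonian $0\preceq H'\preceq I$ on the same qubits, a sum of at most $d^{2d}m$ Hermitian $kd$-local terms, such that
\[
\frac{d^2H}{18+2d^2H}\ \preceq\ H'\ \preceq\ \frac{d^2H}{3}.
\]
\end{theorem}

Applying Chebyshev polynomials to a Hamiltonian is a familiar way to gain quadratically \cite{AAV16,EH17}, but expanding a degree-$d$ polynomial in $H$ gives about $m^d$ terms. Here the count is linear in $m$. The terms are not positive, so the energy of $H'$ is not tested by sampling a single term.

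\paragraph{Locality--gap tradeoffs.}
A tradeoff with locality $k/b$ is stated informally in \cite[Theorem 1.3]{BMVZ26}, while the formal version \cite[Theorem 7.3]{BMVZ26} gives $k\cdot b^{-O(1)}$. We prove the bound $O(k/b)$, and improve on it under the norm normalisation (Corollary~\ref{cor:tradeoff}). As a consequence, the sparse quantum PCP conjecture follows from QMA-hardness at constant locality with $b\ge(\log\log n/\log n)^2$ and $a\le b/1000$. Linear amplification would need $b=\Omega(1/\log n)$ for the same argument.

\paragraph{Streaming quantum PCPs.}
Taking $\eta=1$ and $t=\lceil 2/(\delta b)\rceil$ in Theorem~\ref{thm:tensor} turns energy at least $b$ into energy at least $1-\delta$. The streaming quantum PCP of \cite{BMVZ26} thus follows in one step, with its constant raised to $1-\delta$ for any inverse polynomial $\delta$. We do not know the optimal number of terms for the tensor product form.

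\subsection{Technical overview}

\subsubsection{Construction and notation}

Fix permutations $\pi_1,\dots,\pi_t$ of $[m]$ whose union is a bipartite Ramanujan graph (Fact~\ref{fact:ram}). The \emph{neighbourhood energy} of $v\in[m]$ is
\begin{equation}\label{eq:N}
N_v=\sum_{c\in[t]}h_{\pi_c(v)} .
\end{equation}
It acts on at most $kt$ qubits, and its spectrum lies in $[0,t]$.

\begin{definition}[Ramanujan amplification]\label{def:amp}
For $g:[0,t]\to[0,1]$, let $H^{[t,g]}=\E_{v\in[m]}g(N_v)$. For the choice $g(x)=1-(1-x/t)^t$ we write
\[
H^{[t]}=\E_{v\in[m]}\big(I-(I-N_v/t)^t\big).
\]
\end{definition}

Theorems~\ref{thm:main}, \ref{thm:twosided} and~\ref{thm:quad} all use $H^{[t,g]}$, with three different polynomials $g$.

\subsubsection{Main techniques}

\paragraph{Technique 1: an operator variance bound.}
The mean of $N_v$ is $K=tH$. Spectral expansion applies to vector-valued functions just as it does to scalar ones, and it gives $\E_v(N_v-K)^2\preceq4K$. This step uses no commutation relations, so there is no need for layers.

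\paragraph{Technique 2: an operator-valued test function.}
The scalar second moment method, applied in a state $\psi$, needs $\bra\psi K^2\ket\psi$ to be not much larger than $\bra\psi K\ket\psi+\bra\psi K\ket\psi^2$. This can fail by a factor $t$ when $\psi$ has a small component of very high energy. The de Finetti argument of \cite{BMVZ26} deals with such components, and their square-root loss arises there.

We go back to the proof of the second moment method, which averages $\one[X>0]\ge2xX-x^2X^2$ and then optimises the number $x$. We replace $x$ by a resolvent of $K$. In effect, each energy level is tested with its own optimal value of $x$, and high-energy components do no harm.

\subsection{Organization}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:N} computes the moments of $N_v$, and Section~\ref{sec:comp} proves completeness. Section~\ref{sec:tool} develops the two operator moment inequalities, from which Section~\ref{sec:sound} derives soundness and Theorem~\ref{thm:twosided}. Sections~\ref{sec:tensor}, \ref{sec:quad} and~\ref{sec:opt} prove Theorems~\ref{thm:tensor}, \ref{thm:quad} and~\ref{thm:opt}.

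\section{Preliminaries}\label{sec:prelim}

\subsection{Local Hamiltonians}

All spaces are finite-dimensional, and $A\preceq B$ means that $B-A$ is positive semidefinite. Expressions such as $K/(5+K)$ and $\one[N\le\theta]$ are functions of a single Hermitian operator. Terms of locality $O(\log n)$ are given as matrices. A new term of larger locality is described by a polynomial and a list of old terms.

\begin{remark}
Uniform weights cost at most a factor two. Given $\sum_{u\in[m]}p_uh_u$ with $p$ a probability vector, replace each $h_u$ with $p_u>0$ by $\lceil mp_u\rceil$ copies of $(mp_u/\lceil mp_u\rceil)h_u$, and pad with zeros to $2m$ terms. Their average is half the original Hamiltonian. In particular, our results cover the layered Hamiltonians of \cite{BMVZ26}.
\end{remark}

\subsection{Repeated measurement}

\begin{fact}[Marriott and Watrous {\cite[Section 3]{MW05}}]\label{fact:mw}
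Suppose a unitary circuit with ancillas implements the measurement $\{R,I-R\}$. With $O(t)$ uses of the circuit and its inverse on one copy of the input, one can implement the measurement with elements $\binom tjR^j(I-R)^{t-j}$, $0\le j\le t$.
\end{fact}

\subsection{Expander graphs}

\begin{fact}[Marcus, Spielman and Srivastava \cite{MSS15}; Cohen \cite{Coh16}]\label{fact:ram}
For all $m,t\ge1$ one can compute, in deterministic time $\poly(m,t)$, permutations $\pi_1,\dots,\pi_t$ of $[m]$ such that every $x\in\mathbb C^m$ with $\sum_ux_u=0$ satisfies
\[
\sum_{v\in[m]}\Big|\sum_{c\in[t]}x_{\pi_c(v)}\Big|^2\le4t\sum_{u\in[m]}|x_u|^2 .
\]
\end{fact}

The cited papers give a union of $t$ perfect matchings whose nontrivial singular values are at most $2\sqrt{t-1}$. For $t\le4$ any permutations will do.

\section{The Main Quantity of Interest: The Neighbourhood Energy}\label{sec:N}

The following lemma is all we need to know about the operators \eqref{eq:N}.

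\begin{lemma}[The moments of $N_v$]\label{lem:var}
Let $K=tH$. Then
\[
\E_vN_v=K,\qquad \E_v(N_v-K)^2\preceq4K,\qquad \E_vN_v^2\preceq4K+K^2 .
\]
\end{lemma}

\begin{proof}
The first identity holds because each $\pi_c$ is a permutation. Put $\Delta_u=h_u-H$. Then $\sum_u\Delta_u=0$ and $N_v-K=\sum_c\Delta_{\pi_c(v)}$. Since $h_u^2\preceq h_u$,
\begin{equation}\label{eq:Delta}
\E_u\Delta_u^2=\E_uh_u^2-H^2\preceq H .
\end{equation}
Fix a vector $\psi$. For each element $e$ of an orthonormal basis, apply Fact~\ref{fact:ram} to $x_u=\bra e\Delta_u\ket\psi$. Summing over $e$ gives
\[
\E_v\|(N_v-K)\psi\|^2\le4t\,\E_u\|\Delta_u\psi\|^2\le4t\bra\psi H\ket\psi .
\]
This is the second claim. The third follows from $\E_vN_v^2=K^2+\E_v(N_v-K)^2$.
\end{proof}

\section{On the Completeness of Ramanujan Amplification}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
The function $g(x)=1-(1-x/t)^t$ maps $[0,t]$ into $[0,1]$. Each of the $m$ terms $g(N_v)$ therefore lies between $0$ and $I$, and it acts only on the qubits that $N_v$ acts on. With Fact~\ref{fact:ram}, this gives item 1. Bernoulli's inequality gives $g(x)\le x$, so $H^{[t]}\preceq\E_vN_v=tH$.
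\end{proof}

\begin{remark}\label{rem:measure}
The new terms can be measured efficiently. To measure $R=N_v/t$, prepare a uniform superposition over $c\in[t]$ and measure $h_{\pi_c(v)}$ controlled on $c$. By Fact~\ref{fact:mw}, we can then measure $g(N_v)$ for any $g$ of the form $g(x)=\Pr[\mathrm{Bin}(t,x/t)\ge\theta]$. The terms of $H^{[t]}$ are the case $\theta=1$.
\end{remark}

\section{A Technical Tool: Moment Methods for Operators}\label{sec:tool}

Random operators in this section take finitely many values. Values belonging to different outcomes need not commute with each other or with their mean. The first lemma is a variant of the operator Schwarz inequality of Lieb and Ruskai \cite{LR74}.

\begin{lemma}[Operator second moment method]\label{lem:smm}
Let $(T,N,S)$ be a random triple of positive semidefinite operators. Suppose that in every outcome the three operators commute and $N^2\preceq TS$. Let $K=\E N$, and suppose $\E S\preceq\gamma K+\omega K^2$ for some $\gamma>0$ and $\omega\ge0$. Then
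\[
\E T\succeq\frac{K}{\gamma+\omega K}.
\]
\end{lemma}

\begin{proof}
Fix an outcome. In a joint eigenbasis of $T,N,S$, the block matrix $\left(\begin{smallmatrix}T&N\\N&S\end{smallmatrix}\right)$ is a direct sum of $2\times2$ matrices with non-negative diagonal and determinant. It is therefore positive semidefinite. Evaluating it on the vectors $(\psi,-X\psi)$ shows that, for every Hermitian $X$,
\[
T\succeq NX+XN-XSX .
\]
Take $X=(\gamma+\omega K)^{-1}$, which does not depend on the outcome and commutes with $K$. Averaging gives
\[
\E T\succeq2KX-X(\gamma K+\omega K^2)X=KX .\qedhere
\]
\end{proof}

For arbitrary thresholds we need tail bounds. Part (ii) below holds for all states at once, and its proof follows the pattern of the Davis--Kahan theorem \cite{DK70}.

\begin{lemma}[Operator Chebyshev inequality]\label{lem:cheb}
Let $N\succeq0$ be a random operator with mean $K$, and suppose $\E(N-K)^2\preceq CK$.
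\begin{enumerate}
\item[(i)] If $\psi$ is a unit vector with $K\psi=\kappa\psi$, and $\theta>\kappa$, then $\E\bra\psi\one[N\ge\theta]\ket\psi\le C\kappa/(\theta-\kappa)^2$.
\item[(ii)] If $K\succeq\kappa I$ and $0\le\theta<\kappa$, then $\E\one[N\le\theta]\preceq\dfrac{C\kappa}{(\kappa-\theta)^2}\,I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $(\theta-\kappa)^2\one[N\ge\theta]\preceq(N-\kappa)^2$ and $\E\|(N-\kappa)\psi\|^2=\E\|(N-K)\psi\|^2\le C\kappa$.

For (ii), put $P=\one[N\le\theta]$ and $p=\|\E P\|^{1/2}$. Then $(\E\|P\phi\|^2)^{1/2}\le p\|\phi\|$ for every $\phi$, with equality for some unit vector $\psi$. Set $\phi=K^{-1}\psi$, so that $\|\phi\|\le1/\kappa$ and $\bra\phi K\ket\phi\le1/\kappa$. Since $P$ commutes with $N$,
\[
P\psi=NP\phi+P(K-N)\phi,\qquad\text{and}\qquad\|NP\phi\|\le\theta\|P\phi\| .
\]
The triangle inequality in mean square now gives
\[
p\le\theta\,\big(\E\|P\phi\|^2\big)^{1/2}+\big(\E\|(K-N)\phi\|^2\big)^{1/2}\le\frac{\theta p}{\kappa}+\sqrt{\frac C\kappa}.
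\]
Rearranging, $p^2\le C\kappa/(\kappa-\theta)^2$.
\end{proof}

\section{On the Soundness of Ramanujan Amplification}\label{sec:sound}

\subsection{The operator lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
On $[0,t]$ we have $g(x)=1-(1-x/t)^t\ge1-e^{-x}\ge x/(1+x)$. For uniformly random $v$, put
\[
T=g(N_v),\qquad N=N_v,\qquad S=N_v+N_v^2 .
\]
These operators commute and satisfy $N^2\preceq TS$. By Lemma~\ref{lem:var}, $\E N=K=tH$ and $\E S\preceq5K+K^2$. Lemma~\ref{lem:smm} gives $H^{[t]}\succeq K/(5+K)$. The bounds on eigenvalues follow from the min--max principle, since $x/(5+x)$ is increasing.
\end{proof}

\subsection{Arbitrary thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
Set
\[
\theta_1=\frac{t(2a+b)}3,\qquad\theta=\frac{t(a+b)}2,\qquad\theta_2=\frac{t(a+2b)}3,\qquad\epsilon=\frac{36b}{t(b-a)^2}\le\frac\delta2 .
\]
Take $H'=H^{[t,g]}$ with $g(x)=\Pr[\mathrm{Bin}(t,x/t)\ge\theta]$. This is an increasing polynomial with values in $[0,1]$ on $[0,t]$, so item 1 holds as before. The points $\theta_1$ and $\theta_2$ are at most $tb$ and lie at distance $t(b-a)/6$ from $\theta$. The scalar Chebyshev inequality therefore gives $g(\theta_1)\le\epsilon$ and $g(\theta_2)\ge1-\epsilon$. Hence, on $[0,t]$,
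\begin{equation}\label{eq:sandwich}
1-\epsilon-\one[x\le\theta_2]\ \le\ g(x)\ \le\ \epsilon+\one[x\ge\theta_1].
\end{equation}
By Lemma~\ref{lem:var}, we may apply Lemma~\ref{lem:cheb} to $N_v$ with $C=4$.

If $\lmin(H)\le a$, let $\psi$ be a ground state of $H$. Then $\kappa=t\lmin(H)\le tb$ and $\theta_1-\kappa\ge t(b-a)/3$. Part (i) gives $\E_v\bra\psi\one[N_v\ge\theta_1]\ket\psi\le\epsilon$, and so $\bra\psi H'\ket\psi\le2\epsilon\le\delta$ by \eqref{eq:sandwich}.

If $\lmin(H)\ge b$, take $\kappa=tb$, so that $\kappa-\theta_2=t(b-a)/3$. Part (ii) gives $\E_v\one[N_v\le\theta_2]\preceq\epsilon I$, and so $H'\succeq(1-2\epsilon)I\succeq(1-\delta)I$.
\end{proof}

\begin{corollary}[Proof-preserving error reduction]\label{cor:pcp}
Consider a polynomial-time verifier that uses $r=O(\log n)$ classical coins to choose $k$ qubits of a proof and a circuit to run on them. Suppose it has completeness $1-a$ and soundness $1-b$, where $b-a\ge1/\poly(n)$. For every $\delta\ge1/\poly(n)$ there is such a verifier with the same proof length, $r$ coins, $O(kb/(\delta(b-a)^2))$ queries, completeness $1-\delta$ and soundness $\delta$.
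\end{corollary}

\begin{proof}
Let $h_u$ be the rejection operator for the coin string $u$. Apply Theorem~\ref{thm:twosided} with $m=2^r$ and $t$ the least admissible power of two. The new verifier uses its coins to choose $v$ and measures $g(N_v)$ as in Remark~\ref{rem:measure}.
\end{proof}

\section{Tensor Product Amplification}\label{sec:tensor}

We now work on $t$ copies of the system. Write $A^{(j)}$ for the operator $A$ acting on register $j$, and let $K=\sum_jH^{(j)}$, so that $\lmin(K)=t\lmin(H)$. For a function $f:[t]\to[m]$, put
\[
T_f=I-\bigotimes_j(I-h_{f(j)}),\qquad N_f=\sum_jh_{f(j)}^{(j)},\qquad S_f=N_f+\sum_{i\ne j}h_{f(i)}^{(i)}h_{f(j)}^{(j)} .
\]
Consider a joint eigenvector of the commuting operators $h_{f(j)}^{(j)}$, with eigenvalues $x_j\in[0,1]$. Let $Y$ be a sum of independent Bernoulli variables with means $x_j$. On this eigenvector, $T_f$, $N_f$ and $S_f$ take the values $\Pr[Y>0]$, $\E Y$ and $\E Y^2$. The scalar first and second moment methods therefore give
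\begin{equation}\label{eq:TNS}
T_f\preceq N_f\qquad\text{and}\qquad N_f^2\preceq T_fS_f .
\end{equation}

\subsection{A family of polynomial size}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Choose a prime $q$ with $4t/\eta\le q\le10t/\eta$. Let $(\pi_c)_{c\in\mathbb F_q}$ be the $q$ permutations from Fact~\ref{fact:ram}. Since $q>t$, we may regard $1,\dots,t$ as distinct elements of $\mathbb F_q$. Let $\cF$ consist of the $mq^2$ functions
\[
f_{v,y,z}(j)=\pi_{yj+z}(v),\qquad v\in[m],\quad y,z\in\mathbb F_q .
\]
Each $f(j)$ is uniform on $[m]$, so $\E_fN_f=K$. By \eqref{eq:TNS}, $H^{\cF}\preceq K$, which is the upper bound.

Put $\Gamma_v=\E_{c\in\mathbb F_q}h_{\pi_c(v)}-H$. Lemma~\ref{lem:var}, with $q$ in place of $t$, gives $\E_v\Gamma_v=0$ and $\E_v\Gamma_v^2\preceq(4/q)H$. For $i\ne j$, the pair $(yi+z,\,yj+z)$ is uniform on $\mathbb F_q^2$. Using $AB\preceq(A^2+B^2)/2$ for commuting Hermitian $A$ and $B$, we get
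\[
\E_fh_{f(i)}^{(i)}h_{f(j)}^{(j)}=H^{(i)}H^{(j)}+\E_v\Gamma_v^{(i)}\Gamma_v^{(j)}\preceq H^{(i)}H^{(j)}+\frac2q\big(H^{(i)}+H^{(j)}\big).
\]
Sum over ordered pairs $i\ne j$, and use $\sum_{i\ne j}H^{(i)}H^{(j)}\preceq K^2$:
\[
\E_fS_f\preceq K+K^2+\frac{4t}qK\preceq(1+\eta)K+K^2 .
\]
By \eqref{eq:TNS} and Lemma~\ref{lem:smm}, $H^{\cF}\succeq K/(1+\eta+K)$.
\end{proof}

\subsection{The expander walk Hamiltonian}

The Hamiltonian of \cite{BMVZ26} itself amplifies linearly. In their setting $H=\sum_\chi w_\chi H_\chi$, where $w$ is a positive probability vector and each $H_\chi$ is an average of projections. One samples $\chi\sim w$ and then a stationary walk $f$ on a regular graph whose vertices are the terms of $H_\chi$. The amplified Hamiltonian is $H^{\mathrm{walk}}=\E_{\chi,f}T_f$. Let $\mu<1$ bound the absolute values of the nontrivial eigenvalues of the transition matrices, and let $\omega=1/\min_\chi w_\chi$.

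\begin{proposition}
With $\lambda=\lmin(H)$, we have $\lmin(H^{\mathrm{walk}})\ge t\lambda\big/\big(\frac{1+\mu}{1-\mu}+\omega t\lambda\big)$.
\end{proposition}

\begin{proof}
The moment bound we need is essentially \cite[Lemma 6.7]{BMVZ26}; we include a proof. Fix $\chi$, and let $\Delta_u=h_u-H_\chi$ for the terms $h_u$ of $H_\chi$. For any $\psi$ and $i\ne j$, the vector-valued functions $u\mapsto\Delta_u^{(i)}\psi$ and $u\mapsto\Delta_u^{(j)}\psi$ have mean zero. Expansion and \eqref{eq:Delta} give
\[
\E_f\bra\psi\Delta_{f(i)}^{(i)}\Delta_{f(j)}^{(j)}\ket\psi
\le\mu^{|i-j|}\Big(\E_u\|\Delta_u^{(i)}\psi\|^2\,\E_u\|\Delta_u^{(j)}\psi\|^2\Big)^{1/2}
\le\frac{\mu^{|i-j|}}2\bra\psi H_\chi^{(i)}+H_\chi^{(j)}\ket\psi .
\]
Hence
\[
\E_fS_f\preceq\frac{1+\mu}{1-\mu}\sum_jH_\chi^{(j)}+\sum_{i\ne j}H_\chi^{(i)}H_\chi^{(j)} .
\]
Tensor products of positive operators are positive, so for $i\ne j$,
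\[
\sum_\chi w_\chi H_\chi^{(i)}H_\chi^{(j)}\preceq\omega\sum_\chi w_\chi^2H_\chi^{(i)}H_\chi^{(j)}\preceq\omega H^{(i)}H^{(j)} .
\]
Therefore $\E_{\chi,f}S_f\preceq\frac{1+\mu}{1-\mu}K+\omega K^2$. Since $\E_{\chi,f}N_f=K$, Lemma~\ref{lem:smm} applies.
\end{proof}

\section{Quadratic Amplification}\label{sec:quad}

The proof of soundness used only a scalar lower bound on $g$. The Fej\'er kernel provides such a bound with degree about $\sqrt t$.

\begin{lemma}\label{lem:fejer}
For every integer $d\ge2$ there is an explicit rational polynomial $g_d$ of degree $d-1$ such that
\[
\frac x{10+2x}\le g_d(x)\le\min\Big\{\frac x3,\,1\Big\}\qquad\text{for all }x\in[0,d^2].
\]
\end{lemma}

\begin{proof}
Write $x=d^2\sin^2\vartheta$ with $\vartheta\in[0,\pi/2]$. Let $j,l$ be independent and uniform on $[d]$, and put
\[
g_d(x)=1-\Big|\E_je^{2\mathrm ij\vartheta}\Big|^2=1-\frac{\sin^2(d\vartheta)}{d^2\sin^2\vartheta}=2\E_{j,l}\sin^2\big((j-l)\vartheta\big).
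\]
For an integer $r$, the function $2\sin^2(r\vartheta)=1-\cos(2r\vartheta)$ is one minus the Chebyshev polynomial of degree $|r|$ evaluated at $1-2x/d^2$. So $g_d$ is a rational polynomial of degree $d-1$, and clearly $g_d\le1$. Since $\E(j-l)^2=(d^2-1)/6$ and $|\sin r\vartheta|\le|r|\sin\vartheta$, we also have $g_d(x)\le x/3$.

If $\vartheta\le\pi/(2d)$, then $|\sin r\vartheta|\ge2|r|\vartheta/\pi$ for $|r|\le d$, and
\[
g_d(x)\ge\frac{4(d^2-1)\vartheta^2}{3\pi^2}\ge\frac{d^2\vartheta^2}{\pi^2}\ge\frac x{10}.
\]
Otherwise $x\ge d^2\sin^2(\pi/(2d))\ge2$, and $g_d(x)\ge1-1/x\ge1/2$. Both bounds are at least $x/(10+2x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Take $t=d^2$, $K=d^2H$ and $H'=H^{[t,g_d]}$. Lemma~\ref{lem:fejer} gives $0\preceq H'\preceq I$ and $H'\preceq K/3$. Apply Lemma~\ref{lem:smm} with $T=g_d(N_v)$, $N=N_v$ and $S=10N_v+2N_v^2$. By Lemma~\ref{lem:var}, $\E S\preceq18K+2K^2$, which gives the lower bound.

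Finally, expand each $g_d(N_v)$ into words in the $d^2$ summands of $N_v$. There are at most $d^{2d}$ words, each of length less than $d$. The coefficients are real and the sum is Hermitian, so each word may be replaced by its Hermitian part, which is $kd$-local.
\end{proof}

\begin{remark}
The factor $d^2$ is optimal for constructions of degree $d$. Suppose $H'$ is a fixed polynomial of degree $d$ in the $h_u$, with no constant term, and $0\preceq H'\preceq I$ for all inputs. On the input $h_u=\lambda I$ we get $H'=p(\lambda)I$, where $p$ maps $[0,1]$ into $[0,1]$ and $p(0)=0$. Markov's inequality for polynomials gives $|p'|\le d^2$ on $[0,1]$, so $p(\lambda)\le d^2\lambda$.
\end{remark}

\begin{corollary}[Locality--gap tradeoff]\label{cor:tradeoff}
Suppose it is QMA-hard to decide whether $\lmin(H)\le a$ or $\lmin(H)\ge b$, for $H$ as in Theorem~\ref{thm:main} with $m=\poly(n)$, $1/\poly(n)\le b\le1/4$ and $a\le b/1000$. Then, on the same number of qubits:
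\begin{enumerate}
\item[(i)] It is QMA-hard to distinguish ground energy at most $1/500$ from at least $1/6$, for averages of $m$ terms between $0$ and $I$ of locality $k\lceil1/b\rceil$.
\item[(ii)] It is QMA-hard to distinguish ground energy at most $1/600$ from at least $1/128$, for Hamiltonians $0\preceq H'\preceq I$ with $\poly(n)$ Hermitian terms of locality
\[
O\Big(k\cdot\max\Big\{\frac1{\sqrt b},\ \frac{\log\log n}{b\log n}\Big\}\Big).
\]
\item[(iii)] If $k=O(1)$ and $b\ge(\log\log n/\log n)^2$, the Hamiltonians in (ii) have $\poly(n)$ nonzero entries per row, and these are efficiently computable. So the sparse quantum PCP conjecture holds.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:main} with $t=\lceil1/b\rceil\le2/b$.

For (ii), take $n$ large and set $d=\min\{\lceil b^{-1/2}\rceil,\lceil\log n/\log\log n\rceil\}$ and $r=\lceil1/(bd^2)\rceil$. Then $1/b\le rd^2\le5/b$ and $rb\le2$. Apply Theorem~\ref{thm:quad} to $H^{[r]}$. The result has $d^{2d}m=\poly(n)$ terms of locality $krd\le5k/(bd)$. In the low-energy case, its ground energy is at most $rd^2a/3\le1/600$. In the high-energy case, $d^2\lmin(H^{[r]})\ge d^2rb/7\ge1/7$, so its ground energy is at least $1/128$.

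In case (iii) the locality is $O(\log n)$, so each term is an explicit matrix of polynomial size.
\end{proof}

\section{On the Optimality of Oblivious Amplification}\label{sec:opt}

\begin{definition}[Oblivious schemes]
An \emph{oblivious scheme} of arity $t$ and size $M$ consists of sets $B_1,\dots,B_M\subseteq[m]$ of size at most $t$, a probability vector $(w_e)_{e\in[M]}$, and a rule. The sets and weights are fixed in advance. Given $H=\E_{u\in[m]}h_u$, on any number of qubits and of any locality, the rule outputs operators $0\preceq h'_e\preceq I$ on the same qubits. The only requirement is that
\begin{equation}\label{eq:obl}
h_u\psi=0\ \text{ for all }u\in B_e\quad\Longrightarrow\quad h'_e\psi=0 .
\end{equation}
The output is $H'=\sum_ew_eh'_e$. For $A,c>0$, the scheme is \emph{$(A,c)$-sound} if $\lmin(H')\ge\min\{c,A\lmin(H)\}$ for every input.
\end{definition}

Theorem~\ref{thm:main} gives a $(t/6,1/6)$-sound scheme of size $m$. For $m/t\le M<m$, let $r=\lceil m/M\rceil$. Pad $H$ with zeros to $rM\le2m$ terms, average them in $M$ groups of $r$, and apply Theorem~\ref{thm:main} with parameter $\lfloor t/r\rfloor\ge Mt/(4m)$. This scheme has arity $t$ and size $M$, and it is $(Mt/(48m),1/6)$-sound. The next theorem matches both bounds.

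\subsection{The non-commuting case}

\begin{theorem}\label{thm:lower}
Consider an oblivious scheme of arity $t$ and size $M$ that is $(A,c)$-sound on all inputs whose terms are projections.
\begin{enumerate}
\item[(i)] If $t<cm$, then $A\le t$.
\item[(ii)] If $t\le m/4$, then $A\le2Mt/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Some $u^*\in[m]$ lies in sets $B_e$ of total weight at most $t/m$. Take $h_{u^*}=I$ and all other terms zero. Then $\lmin(H)=1/m$, while \eqref{eq:obl} gives $\lmin(H')\le t/m<c$. Hence $A\le t$.

(ii) Work on $\lceil\log_2(M+1)\rceil$ qubits, with basis $\ket0,\ket1,\ket2,\dots$. Fix $\tau>0$ with $\tau^2<c$, and put
\[
\psi_e=\ket0+\tau\ket e\quad(e\in[M]),\qquad E_u=\{e\in[M]:u\in B_e\},\qquad D_u=|E_u| .
\]
Let $h_u$ be the projection whose kernel is $\mathrm{span}\{\psi_e:e\in E_u\}$.

\emph{The new energy is small.} By \eqref{eq:obl}, $h'_e\psi_e=0$. Hence $\bra0h'_e\ket0=\tau^2\bra eh'_e\ket e\le\tau^2$ for every $e$, and $\lmin(H')\le\tau^2$.

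\emph{The old energy is not much smaller.} Inside the span of $\ket0$ and $\{\ket e:e\in E_u\}$, the orthogonal complement of $\ker h_u$ is spanned by $\tau\ket0-\sum_{e\in E_u}\ket e$. So for a unit vector $\phi=\alpha\ket0+\sum_{e\ge1}x_e\ket e$, writing $s_u=\sum_{e\in E_u}x_e$,
\[
\bra\phi h_u\ket\phi=\sum_{e\notin E_u}|x_e|^2+\frac{|\tau\alpha-s_u|^2}{\tau^2+D_u}.
\]
Now use $|\tau\alpha-s_u|^2\ge\frac12\tau^2|\alpha|^2-|s_u|^2$ and $|s_u|^2\le D_u\sum_{e\in E_u}|x_e|^2$:
\[
\bra\phi h_u\ket\phi\ge\|x\|^2-2\sum_{e\in E_u}|x_e|^2+\frac{\tau^2|\alpha|^2}{2(\tau^2+D_u)}.
\]
Each $e$ belongs to at most $t$ of the sets $E_u$, and $\E_uD_u\le D:=Mt/m$. Averaging over $u$, and using convexity of $1/(\tau^2+D_u)$ in $D_u$ together with $t\le m/4$, we obtain
\[
\bra\phi H\ket\phi\ge\Big(1-\frac{2t}m\Big)\|x\|^2+\frac{\tau^2|\alpha|^2}{2(\tau^2+D)}\ge\frac{\tau^2}{2(\tau^2+D)}.
\]
Since $\lmin(H')\le\tau^2<c$, soundness forces $A\le2(\tau^2+D)$. Let $\tau\to0$.
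\end{proof}

The terms of the hard instance in (ii) act on $O(\log M)$ qubits. The theorem does not rule out better schemes that exploit constant locality or bounded degree, or that use several copies of the system.

\subsection{The commuting case}

The following is the standard probabilistic construction of a vertex expander; see \cite[Chapter 4]{Vad12}.

\begin{proposition}\label{prop:comm}
Let $t$ divide $m$, with $m\ge16t$, and let $D=\lceil\log_2t\rceil+8$. There is an oblivious scheme of arity $t$ and size $M=Dm/t$ that is $(t/2,1/64)$-sound on inputs consisting of commuting projections.
\end{proposition}

\begin{proof}
Let the sets $B_e$ be the blocks of $D$ independent, uniformly random partitions of $[m]$ into blocks of size $t$. Use uniform weights, and let $h'_e$ project onto the range of $\sum_{u\in B_e}h_u$.

Fix $V\subseteq[m]$ of size $s\ge1$ with $x:=st/m\le1/16$. In each partition, reveal the blocks of the elements of $V$ one at a time. Given the past, an element falls in a block that already meets $V$ with probability at most $x$. Hence $V$ meets at most $Ds/2$ blocks in total with probability at most $2^{Ds}x^{Ds/2}\le x^{Ds/4}$. There are at most $(\mathrm et/x)^s$ sets of size $s$, and
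\[
\big(\mathrm e\,t\,x^{D/4-1}\big)^s\le\big(16\,\mathrm e\,t\,2^{-D}\big)^s<5^{-s}.
\]
These bounds sum to less than one. So we can fix partitions for which every $V$ with $|V|\le m/(16t)$ meets at least $D|V|/2$ blocks.

For commuting projections, $H$ and $H'$ are diagonal in a joint eigenbasis of the $h_u$. A basis vector violates a set $V$ of at least $m\lmin(H)$ terms, and its energy under $H'$ is the fraction of blocks that meet $V$. If $|V|\le m/(16t)$, this fraction is at least $t|V|/(2m)\ge t\lmin(H)/2$. Otherwise, pass to a subset of size $\lfloor m/(16t)\rfloor\ge m/(32t)$ to see that it is at least $1/64$.
\end{proof}

For this value of $M$, Theorem~\ref{thm:lower}(ii) limits every oblivious scheme to $A=O(\log t)$ on general projections. At equal size and arity, the best amplification factor is thus exponentially larger for commuting inputs than for general ones. This completes the proof of Theorem~\ref{thm:opt}.

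\end{document}
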